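\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rmk*}{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\Res}{Res}

\begin{document}
\title[]{Pollicott--Ruelle resonances of\\ finite-volume hyperbolic manifolds}
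\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guedes Bonthonneau and Weich defined Pollicott--Ruelle resonances for geodesic flows on manifolds with cusps. We compute these resonances in constant curvature, with their multiplicities and Jordan blocks, in terms of cusp forms and the poles of scattering matrices. The result covers every point outside $\frac12\Z$ in all dimensions, and every point for surfaces. It extends the theorems of Dyatlov--Faure--Guillarmou and Guillarmou--Hilgert--Weich from compact to finite-volume quotients. On a surface, each cusp also produces resonances at $-\frac32,-\frac52,\dots$ which do not come from resonances of the Laplacian.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}
On the modular surface, the real analytic Eisenstein series $E(z,s)$ has the constant term $y^s+\Phi(s)y^{1-s}$, where
\begin{align}\label{modular}
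\Phi(s)=\frac{\Lambda(2s-1)}{\Lambda(2s)},\qquad \Lambda(s):=\pi^{-s/2}\Gamma(s/2)\zeta(s).
\end{align}
The resonances of the Laplacian, or quantum resonances, are the spectral parameters of the Maass cusp forms together with the poles of $\Phi$. The geodesic flow has resonances of its own, named after Pollicott and Ruelle. For compact hyperbolic manifolds it is known how the quantum spectrum determines the classical one. Our purpose is to solve the same problem in the presence of cusps.\\

Let $d\geq1$, $\rho:=d/2$, and let $G=NAK$ be an Iwasawa decomposition of $G=\mathrm{SO}_0(d+1,1)$. We write $A=\{a_t=\exp tX\}$, where $\operatorname{ad}X=1$ on the Lie algebra of $N$, and denote by $M\cong\mathrm{SO}(d)$ the centralizer of $A$ in $K$. Let $\Gamma\subset G$ be a lattice, possibly with torsion. Then $\Gamma\backslash G/M$ is the unit tangent bundle of $\Gamma\backslash\mathbb{H}^{d+1}$, and right translation by $a_t$ is the geodesic flow. Its resolvent is
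\begin{align*}
R(\lambda)f:=(\lambda-X)^{-1}f=\int_0^\infty e^{-\lambda t}f(\,\cdot\,a_t)\,dt,\qquad \re\lambda>0.
\end{align*}
By Guedes Bonthonneau--Weich \cite[Theorem 1]{BW}, the family of continuous operators $R(\lambda):C_c^\infty(\Gamma\backslash G/M)\to\mathcal{D}'(\Gamma\backslash G/M)$ extends meromorphically to $\C$, with residues of finite rank. (Their theorem concerns manifolds with toral cusps. We apply it to a neat normal subgroup of finite index in $\Gamma$ and take invariants.) The poles are the \emph{Pollicott--Ruelle resonances}. The range $\cR(\lambda)$ of the residue at $\lambda$ is the space of generalized resonant states, and $X-\lambda$ is nilpotent on it.

We write $\cong$ for an isomorphism of vector spaces equipped with a nilpotent operator, that is, for equality of the sizes of all Jordan blocks. The space $\C^n$ carries the zero operator, and $\mathbf{J}_2$ is one Jordan block of size two.

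For an irreducible representation $\sigma$ of $M$ and $w\in\C$, let $I(\sigma,w)$ be the principal series of $G$, normalized to be unitary for $w\in i\R$. It is irreducible if $2w\notin\Z$, and we then denote its multiplicity in $L^2_{\rm cusp}(\Gamma\backslash G)$ by $\mu(\sigma,w)$. When $d=1$ we have $G=\mathrm{PSL}_2(\R)$. In this case $\mu(s)$ denotes the dimension of the space of Maass cusp forms of eigenvalue $s(1-s)$, and $S_k(\Gamma)$ the space of holomorphic cusp forms of weight $k$. With $U^+=[\begin{smallmatrix}0&1\\0&0\end{smallmatrix}]$ and $U^-=[\begin{smallmatrix}0&0\\1&0\end{smallmatrix}]$, the \emph{first band} is
\begin{align*}
\cR^0(\lambda):=\cR(\lambda)\cap\ker U^+.
\end{align*}
In this notation, the results of Dyatlov--Faure--Guillarmou and Guillarmou--Hilgert--Weich contain the following.

\begin{thm}\cite{DFG,GHW}\label{compact}
Let $\Gamma$ be torsion-free and cocompact.
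\begin{enumerate}
\item If $2\lambda\notin\Z$, then $\dim\cR(\lambda)=\sum_{m\geq0}\sum_{\sigma\subset\Sym^m(\C^d)}\mu(\sigma,\lambda+\rho+m)$.
\item Let $d=1$. The dimension of $\cR^0(s-1)$ is $2\mu(\frac12)$ for $s=\frac12$, is $0$ for $s=\frac12-k$ with $k\in\Z_{\geq1}$, and is $2\dim S_{2k+2}(\Gamma)$ for $s=-k$ with $k\in\Z_{\geq0}$.
\end{enumerate}
\end{thm}

Here $\sigma$ runs over the irreducible constituents of the $M$-module $\Sym^m(\C^d)$. In \cite{DFG} the multiplicities are expressed through the Laplacian on trace-free, divergence-free symmetric tensors.

From now on $\Gamma$ is not cocompact. The proof of Theorem \ref{compact} identifies resonant states with eigendistributions of $X$ and applies a Poisson transform. With cusps, Eisenstein series give horocycle-invariant eigendistributions for all $\lambda$ outside a discrete set, and one has to decide which of them are resonant. Moreover, a multiple pole of an Eisenstein series brings in several Laurent coefficients, which are only generalized eigenfunctions.

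To record such poles, let $\cO$ be the ring of holomorphic germs at a point $z_0$. For a meromorphic $p\times p$ matrix $\Psi$ with $\det\Psi\not\equiv0$ we put
\begin{align*}
\Pol_{z_0}(\Psi):=(\Psi\cO^p+\cO^p)/\cO^p,
\end{align*}
equipped with multiplication by $z-z_0$. If $\Psi$ has the Smith form $\operatorname{diag}((z-z_0)^{e_i})$, this space has one Jordan block of size $-e_i$ for each $e_i<0$. Let $S_\sigma(w)$ be the scattering matrix of the Eisenstein series induced from $\sigma$; see Section \ref{s3}.

\begin{thm}\label{Main1}
Let $d\geq1$ and let $\Gamma\subset\mathrm{SO}_0(d+1,1)$ be a non-cocompact lattice. Suppose that $2\lambda\notin\Z$, and put $w_m:=\lambda+\rho+m$. Then
\begin{align*}
\cR(\lambda)\cong\bigoplus_{m\geq0}\ \bigoplus_{\sigma\subset\Sym^m(\C^d)}\Bigl(\C^{\mu(\sigma,w_m)}\oplus\Pol_{w_m}(S_\sigma)\Bigr).
\end{align*}
The summands with $\re w_m>\rho$ are zero.
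\end{thm}

For surfaces we also treat the remaining points. Note that $\cR(\lambda)=0$ for $\re\lambda>0$.

\begin{thm}\label{Main2}
Let $\Gamma\subset\mathrm{PSL}_2(\R)$ be a lattice with $\kappa\geq1$ cusps, and let $\Phi(s)$ be its usual $\kappa\times\kappa$ scattering matrix.
\begin{enumerate}
\item $\cR(0)$ consists of the constants. For $\lambda\neq0$,
\begin{align*}
\cR(\lambda)=\bigoplus_{m\geq0,\ \lambda+m\neq0}(U^-)^m\cR^0(\lambda+m)\cong\bigoplus_{m\geq0,\ \lambda+m\neq0}\cR^0(\lambda+m).
\end{align*}
\item The first band is given as follows.
\begin{enumerate}
\item If $2s_0\notin\Z$, then $\cR^0(s_0-1)\cong\C^{\mu(s_0)}\oplus\Pol_{s_0}(\Phi)$.
\item If $s_0=\frac12$, then $\cR^0(s_0-1)\cong\mathbf{J}_2^{\oplus\mu(1/2)}\oplus\C^{(\kappa+\tr\Phi(1/2))/2}$.
\item If $s_0=\frac12-k$ with $k\in\Z_{\geq1}$, then $\cR^0(s_0-1)\cong\Pol_{s_0}\bigl(\Phi(s)/(s-s_0)\bigr)$.
\item If $s_0=-k$ with $k\in\Z_{\geq0}$, then
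\[\cR^0(s_0-1)\cong\C^{2\dim S_{2k+2}(\Gamma)}\oplus\Pol_{s_0}\bigl(\Phi(s)/(s-s_0)\bigr).\]
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{rmk*}
In case (c) the matrix $\Phi(s)^{-1}=\Phi(1-s)$ is holomorphic at $s_0$. Hence the first band has exactly $\kappa$ Jordan blocks at each of the points $-\frac32,-\frac52,\dots$, even when $\Phi$ has no pole at $s_0$. For compact and for convex cocompact surfaces it vanishes at these points \cite{GHW}.
\end{rmk*}

\begin{rmk*}
For $d\geq2$ we do not determine $\cR(\lambda)$ at the negative points of $\frac12\Z$. All but finitely many of these points are also excluded in \cite{DFG}.
\end{rmk*}

The multiplicities in Theorem \ref{Main2} can be collected in a single formula. Let $Z_\Gamma(s)$ be the Selberg zeta function.

\begin{cor}\label{zeta}
Let $\Gamma\subset\mathrm{PSL}_2(\R)$ be a torsion-free lattice with $\kappa\geq1$ cusps. For every $s_0\in\C$,
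\begin{align*}
\dim\cR^0(s_0-1)=\ord_{s=s_0}\frac{s\,Z_\Gamma(s)}{\Gamma(s-\frac12)^\kappa\,\Gamma(s+\frac12)^\kappa}.
\end{align*}
\end{cor}

\begin{cor}\label{RH}
Let $\Gamma=\mathrm{PSL}_2(\Z)$. The Riemann hypothesis holds if and only if every non-real Pollicott--Ruelle resonance has real part in $\{-\frac12,-\frac34\}-\Z_{\geq0}$. The non-trivial zeros of $\zeta(s)$ are all simple if and only if $X$ is diagonalizable on every $\cR(\lambda)$.
\end{cor}

We recall the related work. Theorem \ref{compact} has analogues for convex cocompact quotients, due to Guillarmou--Hilgert--Weich \cite{GHW} and Hadfield \cite{Ha}. The first band of compact rank one spaces was studied in \cite{GHW2,KW,AH}, and Hilgert \cite{Hi} surveys the programme. In all these cases the trapped set is compact. For finite-volume quotients, Moore \cite{Mo} and Ratner \cite{Ra} proved exponential mixing, and Flaminio--Forni \cite{FF} studied horocycle-invariant distributions on surfaces. The paper \cite{BW} anticipates a connection between the first band and the transfer operators of Mayer \cite{Ma} and others, whose determinants are Selberg zeta functions. Corollary \ref{zeta} identifies the multiplicities involved. To our knowledge, the resonances of \cite{BW} had not been computed for hyperbolic manifolds with cusps.

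Several of our tools come from earlier work. The use of the Casimir operator to control correlations goes back to \cite{Mo,Ra}, and the ladder of bands is that of \cite{DFG,GHW}. The proof of Lemma \ref{rank} is the standard analysis of a Casselman--Jacquet module. The Jordan chains formed by the Taylor coefficients of Eisenstein series are the polyharmonic Maass forms of \cite{LR,ALR}. A link between the Riemann hypothesis and closed horocycles was found by Zagier \cite{Za}.\\

Section \ref{s2} describes the poles of Laplace transforms of matrix coefficients, and Section \ref{s3} lists the facts that we need on Eisenstein series. In Section \ref{s4} we show that $\cR(\lambda)$ may be computed on cusp forms and incomplete Eisenstein series, where the principal parts are explicit. Theorems \ref{Main1} and \ref{Main2} are proved in Sections \ref{s5} and \ref{s6}. Section \ref{s7} contains examples and the proof of Corollary \ref{RH}.

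\section{Laplace transforms of matrix coefficients}\label{s2}
All pairings $\la\ ,\ \ra$ in this paper are bilinear.

\subsection{A recursion}\label{s21}
Write $\mathfrak g=\mathfrak n^-\oplus\mathfrak m\oplus\R X\oplus\mathfrak n^+$, where $\operatorname{ad}X=\pm1$ on $\mathfrak n^\pm$. As $M$-modules, $\mathfrak n^\pm\cong\R^d$. By the Poincar\'e--Birkhoff--Witt theorem, an element $z$ of the centre of $U(\mathfrak g)$ has the form
\begin{align*}
z=\gamma_z(X)+\sum_iu_i^-b_iu_i^+ .
\end{align*}
Here $\gamma_z$ is a polynomial with coefficients in the centre of $U(\mathfrak m)$, $b_i\in U(\mathfrak m\oplus\R X)$, and $u_i^\pm\in U(\mathfrak n^\pm)$ are homogeneous of the same degree $j_i\geq1$.

Let $\chi_{\sigma,w}(z)$ be the scalar by which $\gamma_z(w-\rho)$ acts in $\sigma$. The centre then acts through $\chi_{\sigma,w}$ on any vector of $M$-type $\sigma$ and $X$-eigenvalue $w-\rho$ which is killed by $\mathfrak n^+$. The Harish-Chandra parameter of $\chi_{\sigma,w}$ consists of $w$ followed by coordinates in $\frac12\Z$, and the Weyl group acts by signed permutations. Therefore
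\begin{align}\label{link}
\chi_{\sigma,w}=\chi_{\sigma',w'}\ \text{ and }\ 2w\notin\Z\quad\Longrightarrow\quad w'=\pm w.
\end{align}
We normalize the Casimir element $\Omega$ so that $\chi_{\sigma,w}(\Omega)=w^2+\beta_\sigma$ with $\beta_\sigma\in\R$. For $z=\Omega$ all $j_i$ are equal to $1$.

Let $\pi$ be a Hilbert representation of $G$ with $\|\pi(a_t)\|\leq e^{bt}$ for $t\geq0$. For smooth $K$-finite vectors $v$ of $\pi$ and $v'$ of its contragredient, put
\begin{align*}
L(\lambda;v,v'):=\int_0^\infty e^{-\lambda t}\la\pi(a_t)v,v'\ra\,dt,\qquad\re\lambda>b.
\end{align*}
This bilinear form is $M$-invariant. For $U^\pm\in\mathfrak n^\pm$ it satisfies
\begin{align}\label{comm}
\begin{split}
L(\lambda;Xv,v')&=-L(\lambda;v,Xv')=\lambda L(\lambda;v,v')-\la v,v'\ra,\\
L(\lambda;U^\pm v,v')&=-L(\lambda\mp1;v,U^\pm v').
\end{split}
\end{align}
If $v$ has $M$-type $\sigma'$, it follows that
\begin{align}\label{rec}
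L\bigl(\lambda;(z-\chi_{\sigma',\lambda+\rho}(z))v,v'\bigr)=P(\lambda)+\sum_i(-1)^{j_i}L(\lambda+j_i;b_iu_i^+v,u_i^-v'),
\end{align}
where $P$ is a polynomial whose coefficients have the form $\la uv,v'\ra$ with $u\in U(\mathfrak g)$.

Now fix $J\geq1$, let $v$ lie in a fixed finite set of $K$-types, and apply \eqref{rec} $J$ times with $z=\Omega$. Only a finite set $\Sigma$ of $M$-types occurs in the process. Put
\begin{align}\label{q}
q(\Omega,\lambda):=\prod_{j=0}^{J-1}\prod_{\sigma'\in\Sigma}\bigl(\Omega-(\lambda+\rho+j)^2-\beta_{\sigma'}\bigr).
\end{align}
We obtain the following statement.

\begin{lmm}\label{iterate}
The function $L(\lambda;q(\Omega,\lambda)v,v')$ is a finite sum of terms $\lambda^a\la uv,u'v'\ra$ and $\lambda^aL(\lambda+J;uv,u'v')$, with $a\in\Z_{\geq0}$ and $u,u'\in U(\mathfrak g)$ independent of $\pi$, $v$ and $v'$. In particular it extends holomorphically to $\re\lambda>b-J$.
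\end{lmm}

\subsection{The principal series}\label{s22}
The space $I(\sigma,w)$ consists of the $K$-finite functions $v:G\to V_\sigma$ with $v(na_tmg)=e^{(w+\rho)t}\sigma(m)v(g)$. Restriction to $K$ identifies it with a space independent of $w$. It is paired with $I(\sigma^\vee,-w)$ by integration over $K$, and right translation satisfies $\|\pi_w(a_t)\|\leq e^{|\re w|t}$ in the norm of $L^2(K)$ for $t\geq0$. Let $\omega\in K$ represent the non-trivial element of the Weyl group of $A$, and let
\begin{align*}
A_\sigma(w):I(\sigma,w)\to I(\sigma^\omega,-w),\qquad A_\sigma(w)v(g):=\int_Nv(\omega ng)\,dn.
\end{align*}
We use the following standard facts; see \cite{KS} and \cite[Chapters VII and VIII]{Kn}.
\begin{itemize}
\item[(P1)] $I(\sigma,w)$ has infinitesimal character $\chi_{\sigma,w}$, and every irreducible $(\mathfrak g,K)$-module embeds in some $I(\sigma,w)$.
\item[(P2)] $A_\sigma(w)$ converges for $\re w>0$ and extends meromorphically. For $2w\notin\Z$ it is holomorphic and bijective, $I(\sigma,w)$ is irreducible, and the only other principal series isomorphic to it is $I(\sigma^\omega,-w)$.
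\item[(P3)] For a suitable Haar measure $dn$, which we fix, and for $\re w>0$,
\[\lim_{t\to\infty}e^{(\rho-w)t}\la\pi_w(a_t)v,v'\ra=\la(A_\sigma(w)v)(\omega^{-1}),v'(1)\ra.\]
\end{itemize}
We write $L_\sigma(\lambda,w;v,v')$ for the Laplace transform attached to $I(\sigma,w)$.

\begin{lmm}\label{poles}
The function $L_\sigma(\lambda,w;v,v')$ extends meromorphically to $\C^2$. Over the set $2w\notin\Z$, its only singularities are at most simple poles along the lines $\lambda+\rho+m=\pm w$ with $m\in\Z_{\geq0}$. The residues
\begin{align*}
c_m^\pm(w)(v,v'):=\Res_{\lambda=\pm w-\rho-m}L_\sigma(\lambda,w;v,v')
\end{align*}
are holomorphic for $2w\notin\Z$ and extend meromorphically to $\C$.
\end{lmm}

\begin{proof}
The integral is holomorphic for $\re\lambda>|\re w|$. Since $\Omega$ acts by $w^2+\beta_\sigma$, Lemma \ref{iterate} gives the continuation.

Fix $(\lambda_0,w_0)$ with $2w_0\notin\Z$. We examine the points $(\lambda_0+j,w_0)$ by descending induction on $j\geq0$, for all $v,v'$ at once. We may assume that $v$ has a single $M$-type $\sigma'$. If $\chi_{\sigma,w_0}\neq\chi_{\sigma',\lambda_0+\rho+j}$, choose $z$ on which these characters differ. Then \eqref{rec} expresses $L_\sigma(\lambda+j,w)$ near $(\lambda_0,w_0)$ through larger values of $j$, with holomorphic coefficients.

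If the two characters agree, then $\lambda_0+\rho+j=\pm w_0$ by \eqref{link}, and hence $\beta_\sigma=\beta_{\sigma'}$. We take $z=\Omega$ and divide by
\[(w-\lambda-\rho-j)(w+\lambda+\rho+j).\]
Exactly one factor vanishes at $(\lambda_0,w_0)$. As $2w_0\notin\Z$, this case occurs for at most one $j$. This proves the assertion on the poles. Finally, $c_m^\pm$ is the restriction of the meromorphic function $(\lambda+\rho+m\mp w)L_\sigma$ to a line which is not contained in its polar set.
\end{proof}

We abbreviate $c_m:=c_m^+$. By (P3) for $\re w>0$, and then by continuation,
\begin{align}\label{c0}
c_0(w)(v,v')=\la(A_\sigma(w)v)(\omega^{-1}),v'(1)\ra.
\end{align}
The $M$-module $\Sym^m(\C^d)$ is multiplicity free, and its set of constituents is stable under $\sigma\mapsto\sigma^\vee$ and $\sigma\mapsto\sigma^\omega$.

\begin{lmm}\label{rank}
Let $2w\notin\Z$. The restriction of $c_m(w)$ to $I(\sigma,w)^M\times I(\sigma^\vee,-w)^M$ has rank one if $\sigma\subset\Sym^m(\C^d)$, and is zero otherwise.
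\end{lmm}

\begin{proof}
Let $W_m$ be the space of functionals $c_m(w)(v,\cdot)$ with $v\in I(\sigma,w)$, inside the algebraic dual of $I(\sigma^\vee,-w)$. By \eqref{comm}, $X$ acts on $W_m$ by $w-\rho-m$, and $\mathfrak n^\pm W_m\subset W_{m\mp1}$, where $W_{-1}=0$. Thus $W:=\bigoplus_mW_m$ is a $\mathfrak g$-module with infinitesimal character $\chi_{\sigma,w}$. By \eqref{c0} and (P2), $W_0\cong\sigma$.

Consider the natural map from the generalized Verma module $\bigoplus_m\Sym^m(\mathfrak n^-_\C)\otimes W_0$ to $W$. It is bijective in degree $0$. If its kernel or cokernel were non-zero, the component of least degree $m\geq1$ would be killed by $\mathfrak n^+$. This would give $\chi_{\sigma,w}=\chi_{\sigma',w-m}$ for some $\sigma'$, contrary to \eqref{link}. So $W_m\cong\Sym^m(\C^d)\otimes\sigma$. Averaging over $M$ shows that the rank in question is $\dim W_m^M$.
\end{proof}

\begin{lmm}\label{unitary}
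Let $\pi$ be an irreducible unitary representation. Then $L(\lambda;v,v')$ is meromorphic on $\C$. It can have a pole at a point $\lambda_0\notin\frac12\Z$ only if the $(\mathfrak g,K)$-module of $\pi$ is isomorphic to $I(\sigma,\lambda_0+\rho+m)$ for some $\sigma$ and $m\geq0$. The pair $(\sigma,m)$ is then unique.
\end{lmm}

\begin{proof}
Meromorphy follows from Lemma \ref{iterate}. By \eqref{rec}, a pole at $\lambda_0$ forces the infinitesimal character of $\pi$ to be $\chi_{\sigma',\lambda_0+\rho+m}$ for some $\sigma'$ and $m\geq0$. Now apply (P1), \eqref{link} and (P2).
\end{proof}

\section{Eisenstein series}\label{s3}
For each cusp choose $g_j\in G$ such that $g_jNAMg_j^{-1}$ is its stabilizer. Then $\Gamma_j:=g_j^{-1}\Gamma g_j\cap NAM$ lies in $NM$. Put $Y:=\bigsqcup_j\Gamma_jN\backslash G$, and let $\mathbf I(w)$ be the space of $K$-finite functions on $Y$ with $v(a_ty)=e^{(w+\rho)t}v(y)$. We have
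\begin{align*}
\mathbf I(w)=\bigoplus_\sigma E_\sigma\otimes I(\sigma,w)
\end{align*}
with finite-dimensional spaces $E_\sigma$. The invariant pairing of $\mathbf I(w)$ with $\mathbf I(-w)$, which we normalize by \eqref{inner} below, puts $E_\sigma$ in duality with $E_{\sigma^\vee}$. In this way $L$ and $c_m^\pm(w)$ are defined on $\mathbf I(w)\times\mathbf I(-w)$.

For $v\in\mathbf I(w)$ and $\re w>\rho$, the Eisenstein series $E(w,v)$ converges and has constant term $v+C(w)v$, where $C(w):\mathbf I(w)\to\mathbf I(-w)$ is an intertwining operator. By (P2) and Schur's lemma,
\begin{align}\label{scatt}
C(w)=\bigoplus_\sigma S_\sigma(w)\otimes\frac{A_\sigma(w)}{a_\sigma(w)},\qquad S_\sigma(w):E_\sigma\to E_{\sigma^\omega}.
\end{align}
Here $a_\sigma(w)$ is the scalar by which $A_\sigma(w)$ acts on a fixed lowest $K$-type. This defines the scattering matrix $S_\sigma$. Since $a_\sigma$ has no zero or pole outside $\frac12\Z$, the normalization does not affect Theorem \ref{Main1}.

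Let $\cS$ be the space of smooth $K$-finite functions on $\Gamma\backslash G$ whose derivatives are all rapidly decreasing in the cusps, with $\la f,g\ra=\int fg$. An automorphic form is a $K$-finite function of uniform moderate growth which is finite under the centre of $U(\mathfrak g)$. The following facts belong to the theory of Selberg and Langlands; see \cite{La}, and \cite{Wa} for real rank one.
\begin{itemize}
\item[(E1)] $E(w,v)$ and $C(w)$ extend meromorphically to $\C$, and $C(-w)C(w)=1$. They are holomorphic on $\re w=0$ and on $\re w>\rho$. After clearing poles, $E(w,v)$ has moderate growth locally uniformly in $w$, and its Laurent coefficients are automorphic forms. On each $K$-type, $C(w)$ is bounded on every line $\re w=b>\rho$.
\item[(E2)] $L^2(\Gamma\backslash G)$ is the sum of a discrete and a continuous part. Only finitely many irreducible summands of the discrete part contain a given $K$-type and have Casimir eigenvalue in a given bounded set. Their $K$-finite vectors are automorphic forms, and lie in $\cS$ if they are cuspidal. For $f,g\in\cS$, the continuous part of $\la f(\,\cdot\,a_t),g\ra$ is a constant multiple of
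\[\int_{i\R}\la\pi_w(a_t)\tilde f(w),\tilde g(-w)\ra\,dw,\]
where $\tilde f(w)\in\mathbf I(w)$ is defined by $\la\tilde f(w),v'\ra=\la f,E(-w,v')\ra$.
\item[(E3)] For a $K$-finite $\varphi\in C_c^\infty(Y)$, define the incomplete Eisenstein series and the Mellin transform by
\[\theta_\varphi(g):=\sum_j\sum_{\gamma\in g_j\Gamma_jg_j^{-1}\backslash\Gamma}\varphi(\Gamma_jNg_j^{-1}\gamma g),\qquad \hat\varphi(w)(y):=\int_\R\varphi(a_ty)e^{-(w+\rho)t}dt.\]
Then $\theta_\varphi$ has compact support, and for $b>\rho$,
\begin{align}\label{inner}
\la\theta_\varphi(\,\cdot\,a_t),\theta_\psi\ra=\frac1{2\pi i}\int_{\re w=b}\bigl\la\pi_w(a_t)\hat\varphi(w),\ \hat\psi(-w)+C(w)\hat\psi(w)\bigr\ra\,dw.
\end{align}
An automorphic form is orthogonal to all $\theta_\varphi$ if and only if it is cuspidal.
\end{itemize}
The function $\hat\varphi(w)\in\mathbf I(w)$ is entire and decreases rapidly on vertical lines. Its jets of any finite order at finitely many points can be prescribed freely, because the functions $t^ke^{-wt}$ are linearly independent.

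\section{The residues of the resolvent}\label{s4}
For $f,g\in\cS$ and $\re\lambda>0$ put $F(\lambda;f,g):=\la R(\lambda)f,g\ra$. We fix an arbitrary point $\lambda_0\in\C$, and write $\equiv$ for equality modulo germs holomorphic at $\lambda_0$.

\subsection{Continuation across the continuous spectrum}
\begin{lmm}\label{Cauchy}
Let $T>r>|\lambda_0|$, and let $\mathcal C=\{x(y)+iy\mid |y|\leq T\}$ be a piecewise smooth path, oriented upwards, which avoids $\frac12\Z$. Let $v(w)\in I(\sigma,w)$ and $v'(w)\in I(\sigma^\vee,-w)$ lie in finitely many $K$-types, be meromorphic on $\C$, and have no pole on $\mathcal C$. Put $h_m^\pm(w):=c_m^\pm(w)(v(w),v'(w))$. Then
\begin{align*}
\frac1{2\pi i}\int_{\mathcal C}L_\sigma(\lambda,w;v(w),v'(w))\,dw
\end{align*}
extends meromorphically from large $\re\lambda$ to the strip $|\im\lambda|<r$, and the extension is
\begin{align*}
\equiv\sum h_m^+(\lambda+\rho+m)+\sum h_m^-(-\lambda-\rho-m).
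\end{align*}
The first sum is over the $m\geq0$ with $\lambda_0+\rho+m$ to the left of $\mathcal C$, and the second is over those with $-\lambda_0-\rho-m$ to the right of $\mathcal C$.
\end{lmm}

\begin{proof}
By Lemma \ref{poles}, the integrand differs from $\sum_{m<J}\sum_\pm h_m^\pm(w)/(\lambda+\rho+m\mp w)$ by a function which is holomorphic for $w$ near $\mathcal C$ and $\re\lambda>\max|x|-J$. Let $h$ be meromorphic on $\C$ and holomorphic on $\mathcal C$. The Cauchy integral $\frac1{2\pi i}\int_{\mathcal C}h(w)(\zeta-w)^{-1}dw$, considered to the right of $\mathcal C$, continues holomorphically across the interior of $\mathcal C$. To the left of $\mathcal C$, the continuation is the same integral plus $h(\zeta)$. We apply this to each term, after the substitution $w\mapsto-w$ for the lower sign.
\end{proof}

\begin{prp}\label{cont}
For $f,g\in\cS$, the function $F(\lambda;f,g)$ extends meromorphically to $\C$. Put $\Pi(f,g):=\Res_{\lambda=\lambda_0}F(\lambda;f,g)$. For each finite set of $K$-types there are finitely many automorphic forms $u_i,u_i'$ such that
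\begin{align*}
\Pi(f,g)=\sum_i\la f,u_i\ra\la g,u_i'\ra
\end{align*}
for all $f,g\in\cS$ with these $K$-types. Each $u_i$ and $u_i'$ is square integrable or is a Laurent coefficient of an Eisenstein series.
\end{prp}

\begin{proof}
Let $r>|\lambda_0|$, and take $J>r$ in \eqref{q}. The operator $\Omega$ is essentially self-adjoint, and its spectral projections commute with $G$. Let $f^\sharp$ be the component of $f$ in the spectral subspace $|\Omega|>T$. If $T$ is large, then on this subspace $q(\Omega,\lambda)^{-1}$ is a bounded operator which commutes with $G$ and is holomorphic in $|\lambda|<r$. Lemma \ref{iterate}, with $b=0$ and $v=q(\Omega,\lambda)^{-1}f^\sharp$, shows that $L(\lambda;f^\sharp,g)$ extends holomorphically to $|\lambda|<r$.

By (E2), the rest of $F$ is a finite sum of two kinds of terms. The first kind comes from an irreducible summand of the discrete part. It is meromorphic by Lemma \ref{unitary}, and it depends on $f$ and $g$ only through their pairings with finitely many square integrable automorphic forms.

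The second kind is an integral of $L_\sigma(\lambda,w;v(w),v'(w))$ over a segment $[-iT_\sigma,iT_\sigma]$, with $T_\sigma>r$ when $T$ is large. The coordinates of $v(w)$ and $v'(w)$ have the form $\la f,E(-w,e)\ra$ and $\la g,E(w,e')\ra$ with fixed vectors $e,e'$. For large $\re\lambda$ the integrand is holomorphic in $w$ near the segment, so we may indent the segment at $w=0$. Lemma \ref{Cauchy} and (E1) then give the continuation and the stated form of the residue.
\end{proof}

\subsection{A change of test functions}
Let $\cT_c$ be the space of $M$-invariant cuspidal automorphic forms, and $\cT_E$ the space of all $\theta_\varphi$ with $\varphi$ right $M$-invariant. For a subspace $\cU\subset\cS^M$ we write
\[\cU/\rad:=\cU/\{f\in\cU\mid\Pi(f,\cU)=0\}.\]

\begin{prp}\label{change}
There is an isomorphism $\cR(\lambda_0)\cong(\cT_c/\rad)\oplus(\cT_E/\rad)$ which commutes with $X$ and $\Omega$.
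\end{prp}

\begin{proof}
Let $\cU$ be either $\cT_c\oplus\cT_E$ or the space $\cT_0$ of $K$-finite functions in $C_c^\infty(\Gamma\backslash G)^M$. Both are stable under $X$, $\Omega$ and the $K$-isotypic projections. In both cases an $M$-invariant automorphic form orthogonal to $\cU$ is zero; for the first space this follows from (E3).

Fix $f\in\cS^M$. By Proposition \ref{cont}, the restriction of $\Pi(f,\cdot)$ to one $K$-type of $\cS^M$ is the pairing with an automorphic form, which we may take to be $M$-invariant and of the dual $K$-type. Hence $\Pi(f,\cU)=0$ implies $\Pi(f,\cS^M)=0$. The same holds with the two variables exchanged. It follows that $\Pi$ has the same rank on $\cU\times\cU$, on $\cU\times\cS^M$ and on $\cS^M\times\cS^M$.

The space $\cT_0$ is dense in $C_c^\infty(\Gamma\backslash G/M)$, and the residue of $R(\lambda)$ is continuous and of finite rank. So $\cT_0/\rad\cong\cR(\lambda_0)$, and the common rank is finite. For both choices of $\cU$, the injection $\cU/\rad\to\cS^M/\rad$ is therefore bijective. Finally, $\Pi$ vanishes on $\cT_c\times\cT_E$ and on $\cT_E\times\cT_c$, since translates of cusp forms have zero constant term.
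\end{proof}

\begin{prp}\label{principal}
Let $b>|\lambda_0|+\rho$ with $2b\notin\Z$, and put
\begin{align}\label{hm}
h_m(w):=c_m(w)\bigl(\hat\varphi(w),\ \hat\psi(-w)+C(w)\hat\psi(w)\bigr).
\end{align}
Then $F(\lambda;\theta_\varphi,\theta_\psi)\equiv\sum h_m(\lambda+\rho+m)$, summed over the $m\geq0$ with $\re\lambda_0+\rho+m<b$.
\end{prp}

\begin{proof}
For $\re\lambda>b$, formula \eqref{inner} gives
\begin{align*}
F(\lambda;\theta_\varphi,\theta_\psi)=\frac1{2\pi i}\int_{\re w=b}L\bigl(\lambda,w;\hat\varphi(w),\hat\psi(-w)+C(w)\hat\psi(w)\bigr)\,dw.
\end{align*}
Take $r>b$ and $J>r+b$. If $T$ is large, then $|q(w^2+\beta_\sigma,\lambda)|\geq1$ for $|\lambda|<r$, $\re w=b$, $|\im w|>T$ and the finitely many $\sigma$ involved. The action of an element of $U(\mathfrak g)$ on a fixed $K$-type is polynomial in $w$. By Lemma \ref{iterate}, (E1) and the rapid decrease of $\hat\varphi$ and $\hat\psi$, the integral over $|\im w|>T$ extends holomorphically to $|\lambda|<r$. We apply Lemma \ref{Cauchy} to the remaining segment. Its second sum is empty by the choice of $b$.
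\end{proof}

Replacing $\varphi$ by $X\varphi$ multiplies each $h_m(\lambda+\rho+m)$ by $\lambda$, by \eqref{comm}. We shall therefore be in the situation of the next lemma, where $\cO$ is the ring of germs at $\lambda_0$.

\begin{lmm}\label{algebra}
Let $\cU$ be a vector space with an operator $X$. Let $f\mapsto\xi_f$ and $g\mapsto\eta_g$ be linear maps $\cU\to\cO^p$ which are surjective on jets of every finite order, and let $\Psi$ be a meromorphic matrix with $\det\Psi\not\equiv0$. Suppose that a bilinear form $B$ satisfies
\[B(f,g)=\Res_{\lambda=\lambda_0}\xi_f^{\sf T}\Psi\eta_g,\qquad B(Xf,g)=\Res_{\lambda=\lambda_0}\lambda\,\xi_f^{\sf T}\Psi\eta_g.\]
Then the quotient of $\cU$ by the left radical of $B$, with the operator $X-\lambda_0$, is isomorphic to $\Pol_{\lambda_0}(\Psi)$.
\end{lmm}

\begin{proof}
The functional $B(f,\cdot)$ determines, and is determined by, the class of $\Psi^{\sf T}\xi_f$ modulo $\cO^p$. So this class identifies the quotient with $\Pol_{\lambda_0}(\Psi^{\sf T})$, and $X$ becomes multiplication by $\lambda$. A matrix and its transpose have the same Smith form.
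\end{proof}

\section{Proof of Theorem \ref{Main1}}\label{s5}
Let $2\lambda_0\notin\Z$ and $w_m=\lambda_0+\rho+m$. We compute the two summands in Proposition \ref{change}.

Decompose the cusp forms into irreducible representations $V$. The form $\Pi$ pairs $V^M$ with the $M$-invariant vectors of its complex conjugate, which is the contragredient. By Lemmas \ref{unitary} and \ref{rank}, this pairing has rank one if $V\cong I(\sigma,w_m)$ with $\sigma\subset\Sym^m(\C^d)$, and is zero otherwise. Each $V^M$ is stable under $X$. Thus
\begin{align}\label{cusppart}
\cT_c/\rad\cong\bigoplus_{m\geq0}\bigoplus_{\sigma\subset\Sym^m(\C^d)}\C^{\mu(\sigma,w_m)}.
\end{align}

Next let $\varphi$ and $\psi$ be $M$-invariant. By Lemma \ref{rank}, only the components $\hat\varphi_\sigma$ with $\sigma\subset\Sym^m(\C^d)$ contribute to \eqref{hm}. For such a $\sigma$, choose $M$-invariant vectors with $c_m(w_m)(v_0,v_0')\neq0$. Since the rank is one for all $w$ near $w_m$, on $M$-invariant vectors we have $c_m(w)=\ell_w\otimes\ell_w'$, where
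\begin{align*}
\ell_w(v):=c_m(w)(v,v_0'),\qquad \ell_w'(v'):=\frac{c_m(w)(v_0,v')}{c_m(w)(v_0,v_0')}.
\end{align*}
These functionals are holomorphic and non-zero at $w_m$. Define $\tau$ by $\tau^\omega=\sigma^\vee$. With $w=\lambda+\rho+m$, put
\begin{align*}
\xi_{m,\sigma}(\lambda):=(1\otimes\ell_w)\hat\varphi_\sigma(w)\in E_\sigma,\qquad
\eta_{m,\sigma}(\lambda):=\Bigl(1\otimes\ell_w'\circ\frac{A_\tau(w)}{a_\tau(w)}\Bigr)\hat\psi_\tau(w)\in E_\tau.
\end{align*}
The term $\hat\psi(-w)$ contributes a holomorphic germ to \eqref{hm}. Hence Proposition \ref{principal} and \eqref{scatt} give
\begin{align*}
F(\lambda;\theta_\varphi,\theta_\psi)\equiv\sum_{m:\ \re w_m<b}\ \sum_{\sigma\subset\Sym^m(\C^d)}\bigl\la\xi_{m,\sigma}(\lambda),\ S_\tau(\lambda+\rho+m)\,\eta_{m,\sigma}(\lambda)\bigr\ra.
\end{align*}
The operator $A_\tau/a_\tau$ is holomorphic and bijective at $w_m$. Distinct pairs $(m,\sigma)$ involve distinct points or distinct components of $\hat\varphi$ and $\hat\psi$. So the finite jets of all the $\xi_{m,\sigma}$, and likewise those of all the $\eta_{m,\sigma}$, can be prescribed simultaneously. Also $\sigma\mapsto\tau$ permutes the constituents of $\Sym^m(\C^d)$. Lemma \ref{algebra}, applied to the space of functions $\varphi$, yields
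\begin{align}\label{eispart}
\cT_E/\rad\cong\bigoplus_{m:\ \re w_m<b}\ \bigoplus_{\sigma\subset\Sym^m(\C^d)}\Pol_{w_m}(S_\sigma).
\end{align}
If $\re w_m>\rho$, then $S_\sigma$ is holomorphic at $w_m$ by (E1), and $I(\sigma,w_m)$ has unbounded matrix coefficients by (P3). These indices contribute to neither sum. The theorem follows from \eqref{cusppart} and \eqref{eispart}.\qed

\section{Proof of Theorem \ref{Main2}}\label{s6}
Now $d=1$, the group $M$ is trivial, and $\Omega=X^2+X+U^-U^+=X^2-X+U^+U^-$.

\subsection{The bands}
By ergodicity and the mean ergodic theorem, $R(\lambda)$ has a simple pole at $0$, whose residue is the projection onto the constants. By \eqref{comm},
\[U^+R(\lambda)=R(\lambda+1)U^+,\qquad R(\lambda)U^-=U^-R(\lambda+1).\]
So $U^+\cR(\lambda)\subset\cR(\lambda+1)$ and $U^-\cR(\lambda+1)\subset\cR(\lambda)$. The only eigenvalue of $\Omega$ on $\cR^0(\lambda)$ is $\lambda(\lambda+1)$. By induction, its eigenvalues on $\cR(\lambda+1)$ are among the numbers $(\lambda+j)(\lambda+j+1)$ with $j\geq1$ and $\re\lambda+j\leq0$. The eigenvalues of $U^+U^-=\Omega-X(X-1)$ on $\cR(\lambda+1)$ are therefore among the numbers
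\[(\lambda+j)(\lambda+j+1)-\lambda(\lambda+1)=j(2\lambda+j+1).\]
If one of them vanishes, then $\lambda+j=(j-1)/2\leq0$, so that $\lambda=-1$.

For $\lambda\neq-1$ we conclude that $U^-$ is injective on $\cR(\lambda+1)$ and that
\begin{align}\label{ladder}
\cR(\lambda)=\cR^0(\lambda)\oplus U^-\cR(\lambda+1).
\end{align}
For $\lambda=-1$ we have $\cR(-1)=\cR^0(-1)$, because $U^+f$ has mean zero for every $f\in C_c^\infty$. Since $(X-\lambda)U^-=U^-(X-\lambda-1)$, part (1) follows. If $2\lambda\notin\Z$, we compare \eqref{ladder} with Theorem \ref{Main1} at $\lambda$ and $\lambda+1$, and cancel the common Jordan blocks. This proves (2a).

The argument also shows that, for every $\lambda$, \emph{the space $\cR^0(\lambda)$ is the generalized eigenspace of $\Omega$ in $\cR(\lambda)$ for the eigenvalue $\lambda(\lambda+1)$.} In the rest of the proof we write
\[\nu:=\lambda+\tfrac12=s-\tfrac12,\qquad \nu_0:=\lambda_0+\tfrac12=-\tfrac n2,\qquad n\in\Z_{\geq0}.\]
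Cases (b), (c) and (d) correspond to $n=0$, $n=2k$ and $n=2k+1$. We have to find the generalized eigenspace for $(n^2-1)/4$ in each summand of Proposition \ref{change}.

\subsection{The cuspidal part}
By the classification of the unitary dual, an irreducible cuspidal representation $V$ with Casimir eigenvalue $(n^2-1)/4$ is the principal series $I(0)$ if $n=0$, and one of the two discrete series of weight $2k+2$ if $n=2k+1$. There is none for even $n\geq2$. The multiplicity of $I(0)$ is $\mu(\frac12)$, and that of each discrete series is $\dim S_{2k+2}(\Gamma)$.

The $K$-finite matrix coefficients of $V$ are $O((1+t)e^{\lambda_0t})$. So $L(\lambda+1)$ is holomorphic at $\lambda_0$, and \eqref{comm} gives $\Pi(U^-V,\cdot)=0$. The space $V/U^-V$ has dimension one for a discrete series and two for $I(0)$.

A discrete series has the matrix coefficient $\cosh(t/2)^{-2k-2}$, whose Laplace transform has a simple pole at $\lambda_0=-k-1$. It therefore contributes $\C$. The spherical function of $I(0)$ is $P_{-1/2}(\cosh t)\sim\frac2\pi te^{-t/2}$, whose Laplace transform has a double pole at $-\frac12$. Thus $X+\frac12$ acts non-trivially on the quotient, and $I(0)$ contributes $\mathbf J_2$. This gives the first summands in (b) and (d).

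\subsection{The Eisenstein part}
Replacing $\varphi$ by $\Omega\varphi$ multiplies $h_m(\nu+m)$ by $(\nu+m)^2-\frac14$. At $\nu_0$ this equals $(n^2-1)/4$ exactly when $m\in\{0,n\}$. Apply a polynomial in $\Omega$ which equals $1$ to high order at this value, and vanishes to high order at the finitely many other values that occur. Proposition \ref{principal} then shows that the required part of $\cT_E/\rad$ is the quotient by the left radical of the form $\Res_{\nu=\nu_0}H(\nu)$, where
\begin{align*}
H(\nu):=\begin{cases}h_0(\nu)&\text{if }n=0,\\ h_0(\nu)+h_n(\nu+n)&\text{if }n\geq1.\end{cases}
\end{align*}

On the vector $e_p\in I(w)$ of weight $2p$, the intertwining operator is given by the classical formula
\begin{align}\label{Ap}
A(w)e_p=a(w)\prod_{j=0}^{|p|-1}\frac{\frac12-w+j}{\frac12+w+j}\ e_p,\qquad a(w)=\frac{\Gamma(w)}{\sqrt\pi\,\Gamma(w+\frac12)}.
\end{align}
Thus $A(w)$ is symmetric for the pairing, and $A(-w)A(w)=a(w)a(-w)$. Moreover $\omega^2=1$. Transporting matrix coefficients from $I(w)$ to $I(-w)$ by $A(w)$, we deduce from \eqref{c0} that
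\begin{align}\label{cpm}
c_0(w)(v,v')=(A(w)v)(\omega)\,v'(1),\qquad c_0^-(w)(v,v')=v(\omega)\,(A(-w)v')(1).
\end{align}

Take for $g_j$ the usual scaling matrices. Then $C(w)=D(w)\otimes A(w)$ with $D(w):=\Phi(\frac12+w)/a(w)$. The matrix $\Phi(s)$ is symmetric and satisfies $\Phi(s)\Phi(1-s)=1$, and its only pole in $\re s\geq1$ is a simple pole at $s=1$ \cite[Chapter 6]{Iw}. In particular,
\begin{align}\label{Dinv}
D(w)^{-1}=a(w)\Phi(\tfrac12-w).
\end{align}
Define the $\C^\kappa$-valued functions
\begin{align*}
x(w)&:=\hat\varphi(w)(\omega),& x^*(w)&:=(A(w)\hat\varphi(w))(\omega),\\
y(w)&:=\hat\psi(w)(1),& y^*(w)&:=(A(w)\hat\psi(w))(1).
\end{align*}
Let $h^-(w)$ be given by \eqref{hm} with $c_0^-$ in place of $c_m$. By \eqref{cpm} and \eqref{Dinv},
\begin{align}\label{hh}
\begin{split}
h_0(\nu)&=x^*(\nu)^{\sf T}\bigl(y(-\nu)+D(\nu)y^*(\nu)\bigr),\\
h^-(-\nu)&=x(-\nu)^{\sf T}\bigl(y^*(\nu)+D(\nu)^{-1}y(-\nu)\bigr).
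\end{split}
\end{align}

First let $n=0$. At $\nu=0$ the operator $A(\nu)/a(\nu)$ is the identity, and $a(\nu)\sim1/(\pi\nu)$. Therefore
\[H(\nu)\equiv\frac1{\pi\nu}\,x(0)^{\sf T}\bigl(1+\Phi(\tfrac12)\bigr)y(0).\]
The pole is simple, so $X-\lambda_0$ acts on the quotient by zero. Since $\Phi(\frac12)^2=1$, the rank is $(\kappa+\tr\Phi(\frac12))/2$. This proves (b).

For $n\geq1$ we have to control $h_n$. The next lemma does so without a formula for $c_n$.

\begin{lmm}\label{collide}
Let $n\geq1$, and put
\[\xi(\nu):=x^*(\nu)+D(\nu)^{-1}x(-\nu),\qquad\eta(\nu):=y^*(\nu)+D(\nu)^{-1}y(-\nu).\]
Then $H(\nu)\equiv\xi(\nu)^{\sf T}D(\nu)\eta(\nu)$. The functions $\xi$ and $\eta$ are holomorphic at $\nu_0$ if $n$ is odd, and have at most simple poles there if $n$ is even.
\end{lmm}

\begin{proof}
At $\nu_0$ the function $a$ has a simple zero if $n$ is odd, and a simple pole if $n$ is even. By \eqref{Ap} and \eqref{Dinv}, both $A(\nu)$ and $D(\nu)^{-1}$ are holomorphic at $\nu_0$ in the first case, and have at most simple poles in the second. (For $n=1$, the zero of $a$ cancels the pole of $\Phi$ at $1$.) This proves the last assertion. It also shows that $h^-(w)$ has at most a simple pole at $w=n/2$.

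By Lemma \ref{iterate}, $L(\lambda,w)$ is holomorphic on all of $\C^2$ outside the lines $\lambda+\frac12+j=\pm w$ with $j\geq0$. Exactly two of these lines pass through $(\lambda_0,n/2)$, and the residues along them are $c_n(w)$ and $c_0^-(w)$. Hence
\[c_n(w)+c_0^-(w)=\frac1{2\pi i}\oint_{|\lambda-\lambda_0|=1/4}L(\lambda,w)\,d\lambda\]
is holomorphic at $w=n/2$.

We claim that $h_n+h^-$ is holomorphic at $n/2$ as well. For $n\geq2$ this is clear, because $C(w)$ is holomorphic there. For $n=1$, the operator $C(w)$ has a simple pole at $\frac12$, and by \eqref{Ap} its residue takes values in the constant functions. For the constant function $1\in I(-\frac12)$ we have $L(\lambda,\frac12;v,1)=\la v,1\ra/\lambda$, which is holomorphic near $\lambda_0=-1$. So $h_1+h^-$ has residue zero, and the claim follows.

Since the pole of $h^-$ is at most simple, and since $(\nu+n)-\frac n2=-(-\nu-\frac n2)$, we obtain
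\[h_n(\nu+n)\equiv-h^-(\nu+n)\equiv h^-(-\nu).\]
As $D$ is symmetric, the two expressions in \eqref{hh} add up to $\xi^{\sf T}D\eta$.
\end{proof}

Fix $p>n$. Let $\hat\varphi$ be a $\C^\kappa$-valued multiple of $e_p$ which vanishes to high order at $-\nu_0$ and has a prescribed jet at $\nu_0$, and choose $\hat\psi$ in the same way.

If $n$ is odd, the eigenvalue of $A(\nu)$ on $e_p$ is holomorphic and non-zero at $\nu_0$. So $\xi$ and $\eta$ realize all finite jets, and we apply Lemma \ref{algebra} with $\Psi=D$.

If $n$ is even, this eigenvalue has a simple pole. So $(\nu-\nu_0)\xi$ and $(\nu-\nu_0)\eta$ realize all finite jets, and we apply Lemma \ref{algebra} with $\Psi=D/(\nu-\nu_0)^2$.

In both cases $\Psi$ is $\Phi(s)/(s-s_0)$ times a holomorphic scalar which does not vanish at $s_0$. This proves (c) and (d), and completes the proof of Theorem \ref{Main2}.\qed

\subsection{The Selberg zeta function}
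\begin{proof}[Proof of Corollary \ref{zeta}]
Let $g$ be the genus, and let $\tilde\mu(s)$ be the multiplicity of $s(1-s)$ as an $L^2$-eigenvalue of the Laplacian. For $\re s\geq\frac12$, the description of the residual spectrum \cite[Chapter 6]{Iw} gives
\[\tilde\mu(s)=\tilde\mu(1-s)=\mu(s)+\dim\Pol_s(\Phi).\]
The divisor of $Z_\Gamma$ is given by \cite[Chapter 10, Section 5]{He}:
\begin{align*}
\ord_{s_0}Z_\Gamma=\begin{cases}\tilde\mu(s_0)&\text{if }\re s_0\geq\frac12,\ s_0\neq\frac12,\\
2\mu(\frac12)-\frac12\bigl(\kappa-\tr\Phi(\frac12)\bigr)&\text{if }s_0=\frac12,\\
\tilde\mu(s_0)-\ord_{s_0}\det\Phi+\varepsilon(s_0)&\text{if }\re s_0<\frac12.\end{cases}
\end{align*}
Here $\varepsilon(-k)=(2k+1)(2g-2+\kappa)$ for $k\geq0$, $\varepsilon(\frac12-k)=-\kappa$ for $k\geq1$, and $\varepsilon=0$ elsewhere. The Gamma factors in the corollary add $\kappa$ to the order at $\frac12$, and $2\kappa$ at $\frac12-k$ for $k\geq1$. For $\re s_0\geq\frac12$ the assertion is now immediate from Theorem \ref{Main2}.

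For $\re s_0<\frac12$ we use the identity $\dim\Pol(\Psi)=\dim\Pol(\Psi^{-1})-\ord\det\Psi$, which is clear from the Smith form. In case (a) it gives $\dim\cR^0(s_0-1)=\tilde\mu(s_0)-\ord_{s_0}\det\Phi$, as required. In cases (c) and (d), the matrix $(s-s_0)\Phi(1-s)$ is holomorphic at $s_0$, so that
\[\dim\Pol_{s_0}\bigl(\Phi(s)/(s-s_0)\bigr)=\kappa-\ord_{s_0}\det\Phi.\]
This settles (c). In case (d), the Riemann--Roch theorem gives $2\dim S_{2k+2}(\Gamma)+\kappa=\varepsilon(-k)+2\delta_{k,0}$. We have $\tilde\mu(-k)=\delta_{k,0}$, and the other $\delta_{k,0}$ is supplied by the factor $s$.
\end{proof}

\section{Examples}\label{s7}
We close with two groups for which the scattering matrix is known explicitly.\\

(1) Let $\Gamma=\mathrm{PSL}_2(\Z)$. The cuspidal eigenvalues are $\frac14+r_j^2$ with $r_j>0$. By \eqref{modular}, the poles of $\Phi$ are $s=1$ and the points $\alpha/2$, where $\alpha$ is a non-trivial zero of $\zeta$. The order of the pole at $\alpha/2$ is the multiplicity of $\alpha$. Furthermore $\Phi(\frac12)=-1$, the point $s=0$ is a simple zero of $\Phi$, and $\Phi$ is finite and non-zero on the negative real axis. By Theorem \ref{Main2}, the first band consists of $\lambda=0$ and the following points.
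\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{ll}
\hline
$\lambda$&$\cR^0(\lambda)$\\
\hline
$-\frac12\pm ir_j$&$\C^{\mu(1/2+ir_j)}$\\
$\frac\alpha2-1$&one Jordan block, of size the multiplicity of $\alpha$\\
$-\frac12-k$, $k\geq1$&$\C$\\
$-1-k$, $k\geq1$&$\C^{2\dim S_{2k+2}(\Gamma)+1}$\\
\hline
\end{tabular}
\end{center}
The full spectrum consists of $0$ and the translates of these points by $-\Z_{\geq0}$. Since every $\alpha$ is non-real and satisfies $0<\re\alpha<1$, Corollary \ref{RH} follows. We also see that $-\frac12$ and $-1$ are not resonances, while $-\frac12-k$ has total multiplicity $k$.\\

(2) Let $\Gamma=\Gamma(2)$, so that the surface is the sphere with three cusps. Denote the function \eqref{modular} by $\Phi_1(s)$. The scattering matrix is conjugate, by a constant matrix, to
\begin{align*}
\Phi_1(s)\cdot\operatorname{diag}\Bigl(2^{1-2s},\ \frac{2^{2-2s}-1}{2^{2s}-1},\ \frac{2^{2-2s}-1}{2^{2s}-1}\Bigr).
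\end{align*}
Each zero $\alpha$ now gives three Jordan blocks in the first band at $\frac\alpha2-1$. There are further first band resonances at $-1+\pi ij/\log2$ for all $j\in\Z$, each with $\cR^0\cong\C^2$. For $j\neq0$ they come from case (a) of Theorem \ref{Main2}, and for $j=0$ from case (d). At each point $-\frac12-k$ with $k\geq1$, the three cusps give $\cR^0\cong\C^3$.

\end{document}
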